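# The Painlevé test is sufficient when the leading part is algebraically integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Painlevé test is a finite computation giving necessary conditions for the Painlevé property. We prove that it is also sufficient, in every dimension, for polynomial systems whose quasi-homogeneous leading part is algebraically integrable and nondegenerate. The system itself needs no Lax pair, Hamiltonian structure or first integral, and only the principal balances have to be tested. The proof is quantitative. It shows that every solution of the equation of order $2m$ in the first Painlevé hierarchy has order of growth exactly $(2m+3)/(m+1)$, as conjectured by Shimomura. An example shows that it is not enough to assume the Painlevé property for the leading part.

## 1. Introduction

### 1.1. Known results

The test of Kovalevskaya, Painlevé and Ablowitz–Ramani–Segur [ARS] asks whether an equation has Laurent series solutions with enough free parameters. It does not examine other kinds of singularities, so the Painlevé property has required a separate proof. The previous results are of four kinds.

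* **Local results.** The Laurent series converge, and the system can be regularized along them [AvM, HY, C1]. Chiba [C1] expresses the test as a linearization condition and gives a construction of the space of initial conditions, assuming the Painlevé property. In [C3] he derives lower Laurent series from principal ones using a commuting flow.
* **Second order.** There are direct proofs for the classical Painlevé equations [HL, St1], and for classes of second order equations and planar Hamiltonian systems [FH, Ke]. They use specially corrected energy functions.
* **Higher order.** Proofs for nonautonomous systems use an associated linear problem or soliton equation [Mi, Ma]. This covers the first and second Painlevé hierarchies [S3, DSS].
* **Autonomous integrable systems.** Adler and van Moerbeke [AvM] characterize algebraic complete integrability, under regularity assumptions, by a coherent tree of Laurent solutions.

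To my knowledge, no general converse to the test was known for nonautonomous systems of arbitrary order.

For growth, the sharp upper bounds $5/2$ and $3$ for the orders of the first and second Painlevé transcendents are due to Shimomura [S1] and Steinmetz [St2]. For the first hierarchy, Shimomura [S2] proved that every meromorphic solution of the equation of order $2m$ has order at least $(2m+3)/(m+1)$, and conjectured equality. For $m\ge2$ I know of no previous upper bound.

### 1.2. Setting

Fix positive integer weights $p_1,\dots,p_n$, and put
$$\lambda\circ x=(\lambda^{p_i}x_i)_i,\qquad \|x\|=\max_i|x_i|^{1/p_i},\qquad P=\operatorname{diag}(p_i).$$
Degrees in $x$ are always weighted. Consider
$$x'=F(z,x),\qquad z\in\Omega\subset\mathbb C,\quad x\in\mathbb C^n,\tag{1}$$
where $F_i$ is a polynomial in $x$ of degree at most $p_i+1$, with coefficients holomorphic in the domain $\Omega$. The system has the **Painlevé property** if every local solution continues meromorphically along every path in $\Omega$.

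Let $f_i$ be the part of $F_i$ of degree $p_i+1$. The **leading system** at $\zeta\in\Omega$ is the autonomous system
$$dy/dt=f(\zeta,y).\tag{$L_\zeta$}$$
A **balance** at $\zeta$ is a vector $c\ne0$ with $f(\zeta,c)+Pc=0$. It gives the solution $\varphi_c(t)=t^{-1}\circ c$ of $(L_\zeta)$.

The **Kovalevskaya exponents** of $c$ are the eigenvalues of $K=P+D_xf(\zeta,c)$. One of them is $-1$, with eigenvector $Pc$. Let $n_+(c)$ be the number of exponents with positive real part. The balance is **principal** if $n_+(c)=n-1$.

Substituting $x=s^{-1}\circ(c+\sum_{j\ge1}v_js^j)$, with $s=z-\zeta$, into (1) gives a recursion
$$(j-K)v_j=R_j(v_1,\dots,v_{j-1}).\tag{2}$$
The system **passes the Painlevé test** if, at every $\zeta$ and every principal balance, $K$ is diagonalizable with integer eigenvalues, and each equation (2) is solvable for every solution of the preceding ones. Only the finitely many $j$ that are exponents impose conditions.

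Our hypotheses concern only the leading system. Let $H_1,\dots,H_k$ be first integrals of $(L_z)$ that are quasi-homogeneous polynomials in $x$ of degrees $d_j\ge1$, with coefficients holomorphic in $z\in\Omega$. Put
$$N_\zeta=\{x: H_1(\zeta,x)=\dots=H_k(\zeta,x)=0\}.$$
Each of the following conditions is understood to hold for all $\zeta\in\Omega$.

**(E)** The field $f(\zeta,\cdot)$ has no zero in $N_\zeta\setminus\{0\}$.

**(I)** We have $\dim N_\zeta=n-k$. For $h$ in a nonempty Zariski open subset of $\mathbb C^k$, each component of $\{H(\zeta,\cdot)=h\}$ is birational to a projective manifold on which $f(\zeta,\cdot)$ becomes a holomorphic vector field.

Condition (E) is weaker than Chiba's condition (S), which says that $f$ vanishes only at the origin. The second sentence of (I) holds for every algebraically completely integrable system, where the manifolds are abelian varieties. In the first, second and fourth Painlevé equations they are elliptic curves.

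### 1.3. Results

**Theorem A.** *Assume* (E) *and* (I). *Then* (1) *has the Painlevé property if and only if it passes the Painlevé test.*

We deduce this from a criterion that can be checked without integrating the leading system. Under (E), every pole has a balance as its leading coefficient (Lemma 1). We call a pole principal if its balance is principal. Consider two further conditions.

**(R)** Every solution of $(L_\zeta)$ in $N_\zeta$ is rational.

**(C)** For every balance $c$, there are solutions $\varphi$ of $(L_\zeta)$, with $\varphi(1)$ arbitrarily close to $c$, that are meromorphic on $|t|\le1$ and have only principal poles there.

For a principal balance, (C) holds with $\varphi=\varphi_c$. It also holds if $c=\lim_{t\to\infty}t\circ\varphi(t)$ for a rational solution $\varphi$ with only principal poles: take $\lambda\circ\varphi(\lambda t)$ with $\lambda$ large.

**Theorem B.** *Assume* (E) *and* (R). *Then* (1) *has the Painlevé property if and only if it passes the Painlevé test and* (C) *holds.*

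*In that case* (2) *is solvable at all balances. The space of initial conditions at $\zeta$, meaning the set of meromorphic solution germs at $\zeta$, is a complex manifold of dimension $n$. It is partitioned into $\mathbb C^n$ and one family of Laurent series parametrized by $\mathbb C^{n_+(c)}$ for each balance $c$.*

Write $T(R,\cdot)$ for the Nevanlinna characteristic.

**Theorem C.** *Give $z$ an integer weight $r\ge1$. Suppose that each $F_i$ is a polynomial in $(z,x)$ of total weight at most $p_i+1$, and that* (E), (R) *and the Painlevé property hold, with $H_j$ independent of $z$. Suppose there are polynomials $\tilde H_j(z,x)$ of total weight at most $d_j$ such that:*

* *the part of $\tilde H_j$ of degree $d_j$ in $x$ is $H_j$;*
* *the derivative of $\tilde H_j$ along* (1) *has total weight at most $d_j-r$.*

*Then every solution satisfies $T(R,x_i)=O(R^{2+2/r})$.*

Define differential polynomials $\mathcal L_j[u]$, homogeneous of weight $2j$ when $u^{(i)}$ has weight $i+2$, by
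$$\mathcal L_0=1,\qquad \mathcal L_{j+1}'=\mathcal K\mathcal L_j,\qquad \mathcal K=D^3-8uD-4u',\quad D=d/dz.$$
Up to normalization, the first and second Painlevé hierarchies are
$$\mathcal L_{m+1}[u]=-4z,\tag{$\mathrm P_{\rm I}^m$}$$
$$(D-2w)\big(\mathcal L_m[\tfrac12(w'+w^2)]-z\big)=\beta,\qquad\beta\in\mathbb C.\tag{$\mathrm P_{\rm II}^m$}$$
For $m=1$ they are $u''=6u^2+z$ and $w''=2w^3+zw+\text{const}$.

**Theorem D.** *Every solution of $\mathrm P_{\rm I}^m$ satisfies $T(R,u)=O(R^{(2m+3)/(m+1)})$, and its order is exactly $(2m+3)/(m+1)$. Every solution of $\mathrm P_{\rm II}^m$ satisfies $T(R,w)=O(R^{(2m+1)/m})$.*

**Idea of the proof.** We rescale, as in Painlevé's $\alpha$-method and in [St2], but choose the scale $a$ so large that the solution looks like a *rational* solution of the leading system. The test lets us cross all the poles of that rational solution in one step, of length at least $1/a$. After the step, $a$ has to be increased by at most a constant. Since the harmonic series diverges, the steps cannot accumulate.

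## 2. Poles, and necessity of the test

Condition (E) is assumed in Sections 2–6.

**Lemma 1.**

1. *There are finitely many balances at each $\zeta$.*
2. *If a solution $x$ of* (1) *has a pole at $\zeta$, then $s\circ x(\zeta+s)$ tends to a balance as $s\to0$. The same holds at the poles of solutions of $(L_\zeta)$.*
3. *A rational solution of $(L_\zeta)$ in $N_\zeta$ tends to $0$ as $t\to\infty$.*

*Proof.* (1) The function $H_j(\zeta,\varphi_c(t))=t^{-d_j}H_j(\zeta,c)$ is constant, so balances lie in $N_\zeta$. If they were unbounded, a limit of points $\|c\|^{-1}\circ c$ would violate (E). Together with $0$ they therefore form a bounded affine algebraic set, which is finite.

(2) Write $x=s^{-q}\circ(b+o(1))$ as $s\downarrow0$, with $q>0$ rational and $b\ne0$. The derivative of $H_j$ along (1) has degree at most $d_j$, so it is $O(s^{-qd_j})$. Hence the meromorphic function $H_j(z,x(z))$ is $o(s^{-qd_j})$, and $b\in N_\zeta$. The equation gives
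$$s^{q-1}(-qPb+o(1))\longrightarrow f(\zeta,b).$$
The limit is nonzero by (E). Thus $q=1$ and $b$ is a balance. The leading system is a special case of (1).

(3) For a nonzero solution write $\varphi=t^{-q}\circ(b+o(1))$ as $t\to+\infty$, with $q\in\mathbb Q$ and $b\in N_\zeta\setminus\{0\}$. Again $t^{q-1}(-qPb+o(1))\to f(\zeta,b)\ne0$, so $q\ge1$. ∎

Put $F_i^\varepsilon(z,y)=\varepsilon^{p_i+1}F_i(z,\varepsilon^{-1}\circ y)$. This is polynomial in $\varepsilon$, and $F^0=f$. In the variables $s=z-\zeta$ and $v=s\circ x$, solutions of (1) are integral curves of
$$\Xi=s\,\partial_s+\big(Pv+F^s(\zeta+s,v)\big)\partial_v .$$
This field vanishes at $(0,c)$ for each balance $c$. The map $\exp(2\pi i\Xi)$ continues a solution once around $\zeta$. The next lemma is the Cartan–Bochner averaging argument; compare [C1, Prop. 3.5].

**Lemma 2.** *If $\exp(2\pi i\Xi)$ is the identity near $(0,c)$, there are local coordinates $(s,\xi)$ centred there in which*
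$$\Xi=s\partial_s+\sum\rho_i\xi_i\partial_{\xi_i},\qquad \rho_i\in\mathbb Z.$$
*The $\rho_i$ are the exponents, $K$ is diagonalizable, and* (2) *is always solvable. The linearization statement also holds for $\Xi_0=\Xi|_{s=0}$ if only $\exp(2\pi i\Xi_0)$ is assumed to be the identity.*

*Proof.* Move the zero to the origin, and let $A$ be the linear part of $\Xi$. Since $e^{2\pi iA}=1$, the matrix $A$ is diagonalizable with integer eigenvalues. The map
$$\frac1{2\pi}\int_0^{2\pi}e^{-i\theta A}\exp(i\theta\Xi)\,d\theta$$
is tangent to the identity, preserves $s$, and conjugates $\Xi$ to $A$. Now diagonalize $A$, keeping $s$ as a coordinate. The same argument applies to $\Xi_0$.

The system becomes $s\xi_i'=\rho_i\xi_i$. A series without constant term that solves this modulo $s^j$ agrees modulo $s^j$ with an exact solution. This is the solvability of (2). ∎

If (1) has the Painlevé property, Lemma 2 applies at every balance, so the test is passed. The solutions with a pole of balance $c$ at $\zeta$ are then
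$$\xi_i=a_is^{\rho_i}\quad(\rho_i>0),\qquad \xi_i=0\quad(\rho_i\le0),$$
with arbitrary $a\in\mathbb C^{n_+(c)}$.

All meromorphic solution germs at $\zeta$ extend to one fixed disc. For $z$ in this disc, evaluation at $z$ is a bijection from the solutions finite at $z$ onto $\mathbb C^n$. These charts are holomorphically compatible, and any two solutions lie in a common chart. With Lemma 1, this proves the second paragraph of Theorem B.

## 3. Stability of poles

If $x$ solves (1), then $y(t)=\varepsilon\circ x(\eta+\varepsilon t)$ solves
$$dy/dt=F^\varepsilon(\eta+\varepsilon t,y).\tag{3}$$
This family is holomorphic at $\varepsilon=0$, where it is $(L_\eta)$. The substitution
$$y(t)\mapsto\lambda\circ y(t_0+\lambda t)\tag{4}$$
preserves the family and replaces $(\varepsilon,\eta)$ by $(\lambda\varepsilon,\eta+\varepsilon t_0)$.

Let $\varphi$ be a solution of $(L_\zeta)$, meromorphic on a closed disc $\Delta$ and without poles on $\partial\Delta$. Choose $t_*\in\Delta$ that is not a pole. Call $\varphi$ **stable on $\Delta$** if, for all $(b,\varepsilon,\eta)$ near $(\varphi(t_*),0,\zeta)$, the solution of (3) with $y(t_*)=b$ is meromorphic on $\Delta$.

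Continuation along a path avoiding the poles of $\varphi$ is locally biholomorphic in the data. So stability does not depend on $t_*$, and the nearby solutions depend holomorphically on the data away from the poles of $\varphi$. Call a balance $c$ **stable** if $\varphi_c$ is stable on the unit disc.

The following is the classical argument behind Levi's extension theorem.

**Lemma 3.** *Let $y(t,\mu)$ be a holomorphic family of germs at a point of the circle $|t|=\tau$, with $\mu$ in a connected complex manifold $\mathcal U$. Suppose the family continues holomorphically along the circle. If $y(\cdot,\mu)$ is meromorphic on $|t|\le\tau$ for all $\mu$ in a nonempty open set, then this holds for all $\mu\in\mathcal U$. Moreover, the number of poles, with multiplicity, is bounded on $\mathcal U$.*

*Proof.* By the identity theorem, $y$ is single-valued near the circle for all $\mu$. Expand a component as $\sum_{l\in\mathbb Z}b_l(\mu)t^{-l}$. The coefficients $b_l$ are holomorphic on $\mathcal U$.

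The component extends meromorphically with at most $M$ poles exactly when $\sum_{l\ge1}b_lt^{-l}$ is rational of degree at most $M$. By Kronecker's criterion, this means that the Hankel matrix $(b_{i+j-1})_{i,j\ge1}$ has rank at most $M$. This condition defines a closed analytic subset $\mathcal U_M$ of $\mathcal U$. By Baire's theorem, some $\mathcal U_M$ has an interior point, and hence equals $\mathcal U$. ∎

Next we need convergence of the principal Laurent series (compare [AvM, HY, C1]) with control of the parameters.

**Lemma 4.** *If* (1) *passes the test, every principal balance is stable.*

*Proof.* Since $K$ is invertible, $c$ extends to a holomorphic family of principal balances $c(z_0)$, for $z_0$ near $\zeta$. The matrices $K(z_0)$ are diagonalizable with integer, hence constant, eigenvalues. Let $\pi_j(z_0)$ be the spectral projection for $j$, which is zero if $j$ is not an exponent. Choose a holomorphic eigenbasis $e_1,\dots,e_{n-1}$ for the positive exponents $\rho_1,\dots,\rho_{n-1}$.

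Look for a solution of (3) of the form
$$y=s^{-1}\circ(c(z_0)+v(s)),\qquad s=t-t_0,\quad z_0=\eta+\varepsilon t_0 .$$
The equation becomes
$$sv'-Kv=W(z_0,\varepsilon s,v),\tag{5}$$
where $W(z_0,\sigma,v)=O(|\sigma|+|v|^2)$ is holomorphic.

Work in the Banach space of series $\sum_{j\ge1}v_js^j$ with norm $\sum|v_j|3^j$. Let $G$ act on the $j$-th coefficient as $(j-K)^{-1}$ on $\ker\pi_j$, and as zero on $\operatorname{im}\pi_j$. It is bounded and holomorphic in $z_0$. By the implicit function theorem,
$$v=\sum_l a_le_ls^{\rho_l}+G\,W(z_0,\varepsilon s,v)$$
has a small solution, holomorphic in $(z_0,\varepsilon,a)$ near $(\zeta,0,0)$.

Its coefficients satisfy $(j-K)v_j=(1-\pi_j)W_j$, where the coefficient $W_j$ of $s^j$ in $W$ involves only $v_1,\dots,v_{j-1}$. For $\varepsilon\ne0$, the recursion of (5) is (2) for the vectors $\varepsilon^{-j}v_j$. So the test gives $\pi_jW_j=0$ by induction on $j$. By continuity this also holds for $\varepsilon=0$. Thus $v$ solves (5), and $y$ is meromorphic on the unit disc for small $t_0$.

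At $(t_0,a,\varepsilon,\eta)=(0,0,0,\zeta)$ we have
$$\partial y(1)/\partial t_0=Pc,\qquad \partial y(1)/\partial a_l=e_l.$$
These vectors form a basis. By the inverse function theorem, our solutions attain all data near $(c,0,\zeta)$. ∎

**Proposition 5.** *Assume the test and* (C). *Then every solution $\varphi$ of $(L_\zeta)$ that is meromorphic on a closed disc $\Delta$, without poles on $\partial\Delta$, is stable on $\Delta$.*

*Proof.* First suppose that each pole $t_j$ of $\varphi$ in $\Delta$ has a stable balance $c_j$. By Lemma 1, $\lambda\circ\varphi(t_j+\lambda)\to c_j$ as $\lambda\to0$. By (4), $\varphi$ is therefore stable on small disjoint discs $\Delta_j$ centred at the $t_j$.

On the rest of $\Delta$, the solution $\varphi$ is holomorphic, and nearby solutions of (3) continue along with it. Their monodromy around each $\partial\Delta_j$ is trivial, and these loops generate the fundamental group of the complement of the discs. So the nearby solutions are single-valued and meromorphic on $\Delta$. Thus $\varphi$ is stable.

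It remains to show that every balance $c$ is stable. Choose a connected neighbourhood $\mathcal U$ of $(c,0,\zeta)$ on which solutions with data at $t=1$ continue holomorphically along the unit circle. By (C), $\mathcal U$ contains the data of a solution of $(L_\zeta)$ that is meromorphic on the unit disc with only principal poles. That solution is stable, by Lemma 4 and the argument above. Hence the solutions with data in an open subset of $\mathcal U$ are meromorphic on the disc. Lemma 3 extends this to all of $\mathcal U$. ∎

The next lemma supplies condition (C). "Null" refers to Lebesgue measure.

**Lemma 6.** *Fix $\zeta$. Let $\mathcal G$ be the set of values $\varphi(1)$ of solutions of $(L_\zeta)$ meromorphic on the closed unit disc. Suppose $\mathcal G$ meets every neighbourhood of every balance in a non-null set. Then the initial values of solutions that continue to a non-principal pole form a null set, and* (C) *holds at $\zeta$.*

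*Proof.* Near a balance $c$, the map $\exp(2\pi i\Xi_0)$ fixes a non-null set, so it is the identity. By Lemma 2, the integral curves of $\Xi_0$ tending to $c$ as $s\to0$ eventually lie in the local submanifold
$$W_c=\{\xi_i=0\text{ whenever }\rho_i\le0\},$$
of dimension $n_+(c)$.

If $c$ is not principal, $\mathbb C^*\circ W_c$ is the image of a manifold of dimension at most $n-1$, so it is null. A solution with a pole of balance $c$ takes values in this set at all points sufficiently near the pole, including points of $\mathbb Q+i\mathbb Q$. There are countably many polygonal paths with vertices in $\mathbb Q+i\mathbb Q$, and continuation along each is locally biholomorphic. There are finitely many balances. This proves the first assertion. Removing the resulting null set from $\mathcal G$ gives (C). ∎

If (1) has the Painlevé property, the solutions of (3) are meromorphic on the unit disc for small $\varepsilon\ne0$ and $\eta$ near $\zeta$. By Lemma 3 the same holds for $\varepsilon=0$ and data near a balance. Lemma 6 then gives (C). This completes the necessity part of Theorem B.

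## 4. Sufficiency in Theorem B

Assume (E), (R), (C) and the test.

**Lemma 7 (one step).** *For each compact $Q\subset\Omega$ there are $\delta\in(0,1)$ and $C\ge1$ with the following property. Suppose*
$$\eta\in Q,\qquad |\varepsilon|\le\delta,\qquad\|b\|\le1,\qquad |H_j(\eta,b)|\le\delta^{d_j}\ \text{ for all } j.\tag{6}$$
*Then there is $\tau\in[1,C]$ such that the solution of* (3) *with $y(0)=b$ is meromorphic on $|t|\le\tau$, and on $|t|=\tau$ it satisfies*
$$\|y(t)\|\le1,\qquad |H_j(\eta+\varepsilon t,y(t))-H_j(\eta,b)|\le C|\varepsilon|.$$

*Proof.* The set
$$\mathcal Z=\{(b,0,\zeta):\zeta\in Q,\ b\in N_\zeta,\ \|b\|\le1\}$$
is compact. At a point of $\mathcal Z$, the solution $\varphi$ is rational and tends to zero at infinity, by (R) and Lemma 1. Choose $\tau\ge1$ with $\|\varphi(t)\|<1/2$ for $|t|\ge\tau$.

By Proposition 5, the solutions with nearby data are meromorphic on $|t|\le\tau$. Near the boundary circle they are holomorphic in $(t,b,\varepsilon,\eta)$ and have norm less than $1$. There the function
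$$H_j(\eta+\varepsilon t,y(t))-H_j(\eta,b)$$
is holomorphic. It vanishes for $\varepsilon=0$, because $H_j(\eta,\cdot)$ is a first integral of $(L_\eta)$. So it is uniformly $O(\varepsilon)$ on a smaller neighbourhood of the data.

Finitely many such neighbourhoods cover $\mathcal Z$. The compact sets (6) decrease to $\mathcal Z$ as $\delta\downarrow0$, so they are covered too when $\delta$ is small. ∎

Let $x$ be a solution holomorphic at $z_0$, and let $Q\subset\Omega$ be a closed disc centred at $z_0$. We continue $x$ along the ray of direction $e^{i\theta}$. Call a pair $(z,a)$ *admissible* if $x$ has been continued to $z$ and
$$a\ge1/\delta,\qquad\|x(z)\|\le a,\qquad |H_j(z,x(z))|\le(\delta a)^{d_j}\ \text{ for all } j.$$
The pair $(z_0,a_0)$ is admissible for large $a_0$.

Suppose $(z,a)$ is admissible and $z\in Q$. Apply Lemma 7 with $\eta=z$, $\varepsilon=1/a$ and $b=\varepsilon\circ x(z)$. It continues $x$ meromorphically to $z^+=z+e^{i\theta}\tau/a$, with $\|x(z^+)\|\le a$ and
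$$|H_j(z^+,x(z^+))|\le(\delta a)^{d_j}+Ca^{d_j-1}\le\big(\delta(a+B)\big)^{d_j},$$
where $B=C\max_j\delta^{-d_j}$. So $(z^+,a+B)$ is admissible.

As long as the points stay in $Q$, iteration gives admissible pairs $(z_\nu,a_0+\nu B)$ on the ray, with
$$|z_{\nu+1}-z_\nu|\ge\frac1{a_0+\nu B}.$$
The sum of these lengths diverges, so the points eventually leave $Q$. Thus $x$ continues meromorphically along every radius of $Q$, and is meromorphic in its interior.

We have shown that every holomorphic solution germ extends meromorphically to every disc in $\Omega$ centred at its base point. A path in $\Omega$ has positive distance from $\partial\Omega$, and centres can be moved slightly to avoid poles. So every solution continues along every path. Theorem B is proved. ∎

## 5. Proof of Theorem A

It suffices to show that (E) and (I) imply (C) and (R). Fix $\zeta$ and omit it from the notation.

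The map $H:\mathbb C^n\to\mathbb C^k$ is open at every point of $N$. Indeed, since $\dim N=n-k$, its restriction to a generic $k$-plane through that point is a finite map germ. In particular, $H$ is generically a submersion.

**Condition (C).** Holomorphic vector fields on projective manifolds are complete. So a dense Zariski open subset of each generic level set consists of initial values of solutions meromorphic on $\mathbb C$. By Fubini's theorem, these initial values are non-null in every nonempty open subset of $\mathbb C^n$. Lemma 6 gives (C).

**Condition (R).** We use Bautin's ideal of Taylor coefficients.

**Lemma 8.** *Let $g(s,q)$ be holomorphic near $(0,q_\infty)\in\mathbb C\times\mathbb C^l$. Let $q_\nu\to q_\infty$ and $0\ne\lambda_\nu\to0$, with $g(\cdot,q_\nu)\not\equiv0$. After multiplication by suitable constants, a subsequence of the functions $g(\lambda_\nu t,q_\nu)$ converges locally uniformly on $\mathbb C$ to a nonzero polynomial.*

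*Proof.* Write $g=\sum g_j(q)s^j$. The ideal generated by all the germs $g_j$ at $q_\infty$ is generated by $g_0,\dots,g_d$ for some $d$. By Krull's intersection theorem, $\sum_{j>d}g_js^{j-d-1}$ lies in the ideal that these generate in the ring of germs in $(s,q)$. Hence
$$g(s,q)=\sum_{j=0}^d g_j(q)\,s^j\big(1+sB_j(s,q)\big)$$
with holomorphic $B_j$. Substitute $(\lambda_\nu t,q_\nu)$ and divide by $\max_{j\le d}|g_j(q_\nu)\lambda_\nu^j|$. Then take a subsequence along which the $d+1$ normalized coefficients converge. ∎

Let $\varphi$ be the solution with $\varphi(0)=b\in N$. Fix a generic $h$ and a sequence $0\ne\lambda_\nu\to0$. By openness there are $b_\nu\to b$ with $H_j(b_\nu)=\lambda_\nu^{d_j}h_j$. The points $\lambda_\nu^{-1}\circ b_\nu$ all lie in the level set $\{H=h\}$.

After a small perturbation within this level set and passage to a subsequence, they lie in one component, in the open set where the birational map to the projective manifold $X$ of (I) is an isomorphism. We may assume that their images $q_\nu\in X$ converge to some $q_\infty$.

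Let $\Phi_s$ be the flow on $X$. Near $q_\infty$, write the rational function $x_i$ as a quotient $g_1/g_2$ of coprime holomorphic functions. The solution through $b_\nu$ has $i$-th component
$$\varphi_{\nu,i}(t)=\lambda_\nu^{p_i}\,\frac{g_1(\Phi_{\lambda_\nu t}q_\nu)}{g_2(\Phi_{\lambda_\nu t}q_\nu)},$$
and $\varphi_{\nu,i}\to\varphi_i$ near $t=0$.

If $\varphi_i\not\equiv0$, Lemma 8 applies to the numerator and the denominator. Along a subsequence, $\varphi_{\nu,i}$ is therefore a constant $\kappa_\nu$ times a quotient of functions converging to nonzero polynomials. Evaluation at a generic point near $0$ shows that $\kappa_\nu$ converges. So $\varphi_i$ is rational. This proves (R), and hence Theorem A. ∎

## 6. Proof of Theorem C

Put $y(t)=\varepsilon\circ x(\eta+\varepsilon t)$ and $Z=\varepsilon^r\eta$. Then
$$dy/dt=\hat F(\varepsilon,Z+\varepsilon^{r+1}t,y),$$
where $\hat F$ is polynomial and $\hat F(0,0,y)=f(y)$. Likewise
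$$\hat H_j(t):=\varepsilon^{d_j}\tilde H_j\big(\eta+\varepsilon t,\,x(\eta+\varepsilon t)\big)$$
is a polynomial in $(\varepsilon,Z+\varepsilon^{r+1}t,y)$ that reduces to $H_j(y)$ at $\varepsilon=Z=0$. By hypothesis, $d\hat H_j/dt$ is $\varepsilon^{r+1}$ times a polynomial in the same variables.

We repeat Lemma 7 with the parameters $(\varepsilon,Z)$. For $b\in N$ with $\|b\|\le1$, choose $\tau$ as in that proof. All solutions with $\varepsilon\ne0$ are meromorphic, so Lemma 3 bounds the number of poles in $|t|\le\tau+1$ for data near $(b,0,0)$. We estimate the change in $\hat H_j$ by integrating along paths of bounded length that stay away from the poles of the rational solution.

Compactness then gives constants $\delta,C,M$ with the following property. If
$$|\varepsilon|,|Z|\le\delta,\qquad\|y(0)\|\le1,\qquad|\hat H_j(0)|\le\delta^{d_j},$$
then for some $\tau\in[1,C]$:

* each $y_i$ has at most $M$ poles in $|t|\le\tau+1$, counted with multiplicity;
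* on $\tau\le|t|\le\tau+1$ we have $\|y\|\le1$ and $|\hat H_j(t)-\hat H_j(0)|\le C|\varepsilon|^{r+1}$.

Now call $(z,a)$ admissible if
$$a\ge1/\delta,\qquad |z|\le\delta a^r,\qquad\|x(z)\|\le a,\qquad|\tilde H_j(z,x(z))|\le(\delta a)^{d_j}.$$
In one step to $z^+=z+e^{i\theta}\tau/a$, the value of $\tilde H_j$ changes by at most $Ca^{d_j-r-1}$, and $|z|$ changes by at most $C/a$. Hence $(z^+,a^+)$ is admissible for
$$a^+=a+Ba^{-r},\qquad B=C\max_j\delta^{-d_j}.$$
For a constant $B'$ we have
$$(a^+)^r\le a^r+B'/a\le a^r+B'|z^+-z|.$$
Start from a fixed admissible pair $(z_0,a_0)$. On every ray we obtain
$$a_\nu^r\le a_0^r+B'|z_\nu-z_0|.$$
In particular the steps cover the whole ray.

Let $R$ be large. Every $z$ with $|z|\le2R$ lies on a step with $a_\nu\le C_1R^{1/r}$. So the disc of radius $(C_1R^{1/r})^{-1}$ about $z$ lies in the corresponding disc $|t|\le\tau+1$, and contains at most $M$ poles of $x_i$.

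Let $t_l$ be the poles of $y_i$ in $|t|\le\tau+1$. The maximum principle gives
$$|y_i(t)|\prod_l|t-t_l|\le(2C+2)^M.$$
Therefore the area integral of $\log^+|x_i|$ over the small disc is $O(a_\nu^{-2}(1+\log a_\nu))=O(1)$.

The disc $|z|\le2R$ is covered by $O(R^{2+2/r})$ such small discs. Hence the counting function satisfies $N(2R,x_i)=O(R^{2+2/r})$. The area bound also gives a radius $R'\in[R,2R]$ at which the proximity function satisfies $m(R',x_i)=O(R^{2/r})$. Thus
$$T(R,x_i)\le T(R',x_i)=O(R^{2+2/r}).\qquad∎$$

## 7. Applications

### 7.1. The first hierarchy

Take $x=(u,u',\dots,u^{(2m-1)})$, with weights $2,\dots,2m+1$, and $r=2m+2$. The leading equation is $\mathcal L_{m+1}=0$. With an auxiliary variable $\lambda$ of weight $2$, put
$$U=\sum_{j=0}^m\mathcal L_j\lambda^{m-j},\qquad V=U',\qquad W=(\lambda+8u)U-2U'',\qquad S=V^2+UW.$$
For every function $u$,
$$S'=-2U(\mathcal KU-\lambda U')=-2U\mathcal L_{m+1}'.\tag{7}$$
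By homogeneity it follows that
$$S=\lambda^{2m+1}-2\mathcal L_{m+1}\lambda^m+\sum_{j=1}^mS_j\lambda^{m-j},\qquad S_j'=-2\mathcal L_j\mathcal L_{m+1}'.$$
Eliminating $u^{(2m)}$ from $S_j$ by $\mathrm P_{\rm I}^m$ gives a polynomial $\tilde H_j(z,x)$ of weight $d_j=r+2j$. Its derivative is $8\mathcal L_j$, of weight $d_j-r$. The polynomials $H_j=\tilde H_j(0,\cdot)$ are first integrals of the leading equation.

**Conditions (E) and (I).** Since $\mathcal L_j=-4u^{(2j-2)}+\cdots$, the non-leading coefficients of $U$ and the coefficients of $V$ are polynomial coordinates on $\mathbb C^{2m}$. On $N\cap\{V=0\}$ we have $UW=\lambda^{2m+1}$, so $U=\lambda^m$ and $x=0$. Equilibria have $V=0$, so (E) holds. The condition $V=0$ consists of $m$ equations and $N$ is a cone, so $\dim N=m$.

For generic $h$, the polynomial $S=\lambda^{2m+1}+\sum h_j\lambda^{m-j}$ is squarefree. By [Mu, Ch. IIIa, §§1–3], the triples with $V^2+UW=S$, where $U,W$ are monic of degrees $m,m+1$ and $\deg V<m$, form the complement of the theta divisor in the Jacobian of $\mu^2=S(\lambda)$. Our level set is closed in this irreducible variety and has dimension at least $m$, so it is the whole variety. The flow is
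$$U'=V,\qquad V'=\tfrac12\big((\lambda+8u)U-W\big),\qquad W'=-(\lambda+8u)V.$$
This is Mumford's translation-invariant field $D_\infty$. Hence (I) holds.

**The test.** By [C1, §4 and Thm. 4.1], the balances are $u=\frac12\kappa(\kappa+1)t^{-2}$ with $1\le\kappa\le m$. Only $\kappa=1$ is principal. Its positive exponents are the distinct integers
$$2,4,\dots,2m-2;\qquad5,7,\dots,2m+1;\qquad2m+4.$$
Write $u=\sum_{l\ge0}u_ls^{l-2}$, with $u_0=1$. Step $l$ of the recursion is the coefficient of $s^{l-2m-2}$ in the equation.

Suppose $u_1=u_3=0$. If $\mathcal L_j=As^{-2}+B_0+B_1s+B_2s^2+\cdots$, then
$$\mathcal L_{j+1}'=\mathcal K\mathcal L_j=\text{const}\cdot s^{-3}+8(Au_4-B_2)s^{-1}+O(1).$$
A derivative has no residue. By induction, every $\mathcal L_j$ has the stated form, with $B_2=Au_4$.

The equation therefore holds automatically at order $s^{-1}$ and at all orders below $s^{-2}$. At order $s^2$ it follows from order $s^{-2}$. This covers the nonresonant steps $l=1,3$, which thus force $u_1=u_3=0$. It also covers all resonant steps. So the test is passed.

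Theorem A now gives the Painlevé property, known from [S3], without using isomonodromy. Theorem C gives
$$T(R,u)=O(R^{2+1/(m+1)}).$$
With Shimomura's lower bound [S2], this proves the first assertion of Theorem D.

### 7.2. The second hierarchy

Take $x=(w,\dots,w^{(2m-1)})$, with weights $1,\dots,2m$, and $r=2m$. All solutions are meromorphic on $\mathbb C$ [DSS]. With $2u=w'+w^2$ we have
$$\mathcal K=(D+2w)D(D-2w).$$
Form $\hat S$ as $S$ above, but from $\hat U=U-z$. The equation gives $\mathcal K(\mathcal L_m-z)=0$, and so
$$\hat S'=-2\hat U(\mathcal K\hat U-\lambda\hat U')=-2\lambda\hat U.$$
For $1\le j\le m$, let $\tilde H_j(z,x)$ be the coefficient of $\lambda^{m+1-j}$ in $\hat S$, with higher derivatives eliminated by the equation. It has weight at most $d_j=r+2j$, and its derivative has weight $2j$.

Its top part $H_j$ is the corresponding coefficient of $S$ for the leading equation $\mathcal L_m'=2w\mathcal L_m$. It is a first integral by (7). For that equation, substitution also gives $S|_{\lambda=0}=0$.

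On $N$ we thus have $S=\lambda^{2m+1}$. Hence $u$ is a solution in the zero level set of §7.1. It is rational, has at most double poles, and is $O(t^{-2})$ at infinity by the proof of Lemma 1. If $w$ is constant, then $u=0$ and $w=0$. This proves (E).

For (R), write $w=\psi'/\psi$, where $\psi$ solves the Fuchsian equation $\psi''=2u\psi$. At a principal pole of $u$, its exponents are $-1$ and $2$, and there is no logarithm because $u_1=u_3=0$. By Proposition 5 and Lemma 6, on any large disc $u$ is a limit of meromorphic solutions of $\mathcal L_{m+1}=0$ with only principal poles. By continuity, the monodromy of $\psi''=2u\psi$ is trivial. So $\psi$ and $w$ are rational.

Theorem C gives $T(R,w)=O(R^{2+1/m})$. This completes the proof of Theorem D. ∎

### 7.3. Cosgrove's equation F-VI

Cosgrove [Co] showed that
$$y''''=18yy''+9y'^2-24y^3+\alpha y^2+\tfrac19\alpha^2y+\kappa z+\beta$$
passes the Painlevé test. A Lax form is reported in [C2]. Theorem B gives the Painlevé property directly, without even integrating the leading equation $y''''=18yy''+9y'^2-24y^3$.

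The weights are $(2,3,4,5)$, and (E) is clear. There are two balances: $y=t^{-2}$, with exponents $-1,3,4,8$, and $y=5t^{-2}$, with exponents $-5,-1,8,12$. The rational solution
$$y=-\big(\log(t^5-1)\big)''$$
of the leading equation has only principal poles and is asymptotic to $5t^{-2}$. So (C) holds.

For the leading equation, $J=y''-6y^2$ satisfies $J'''=6yJ'$. Consequently
$$H_1=y'J'-yJ''-\tfrac12J^2,\qquad H_2=J''^2-4yJ'^2+4H_1J+\tfrac23J^3$$
are first integrals, of degrees $8$ and $12$. They are coprime: $H_1=y'y'''-\frac12y''^2-9yy'^2+6y^4$ is irreducible, and $(H_1,H_2)=(0,9)$ at $(0,1,0,0)$. By Bézout's theorem, $N$ defines a curve in $\mathbb P(2,3,4,5)$ of degree at most $8\cdot12/120=4/5$.

For the rational solution above, the polynomials $(t^5-1)^{j+2}y^{(j)}$, $0\le j\le3$, have degrees $4(j+2)$ and no common zero. They define a map from $\mathbb P^1$ to this curve under which $\mathcal O(1)$ pulls back to degree $4$. The map is generically five-to-one, since the affine changes of $t$ preserving the solution are the five rotations.

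Its image has degree $4/5$ and is therefore the whole curve. So $N$ consists of $0$ and the translates and rescalings of this solution and of the two balances. Condition (R) holds, and Theorem B shows that all solutions of F-VI are meromorphic on $\mathbb C$.

## 8. The Painlevé property of the leading part is not enough

One might hope to replace (I) by the assumption that all solutions of the leading system are meromorphic. This fails, even when $f$ vanishes only at the origin.

Give $(r_1,r_2,r_3,x,y)$ the weights $(1,2,3,1,1)$, and consider
$$r_1'=r_2-r_1^2,\qquad r_2'=r_3-r_1r_2,\qquad r_3'=-r_1r_3+\varepsilon\,xy(x-y),$$
$$x'=r_1x+x(x-2y),\qquad y'=r_1y+y(y-2x).$$
Take $\varepsilon=1$ as the system (1). Then the displayed family is (3), and $\varepsilon=0$ is the leading system. Its only equilibrium is the origin.

Put $a=\exp\int r_1$. Then
$$r_j=a^{(j)}/a,\qquad (x,y)=a\cdot(X,Y)\Big(\int a\Big),\qquad a''''=\varepsilon h\,a^4.$$
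Here $(X,Y)$ solves $X'=X(X-2Y)$, $Y'=Y(Y-2X)$, and $h=XY(X-Y)$ is constant. The functions $X,Y$ are rational if $h=0$, and nonconstant elliptic if $h\ne0$.

For $\varepsilon=0$, the function $a$ is a polynomial. So the leading system has the Painlevé property.

Normalize $a(1)=1$. For small $\varepsilon$ and data near any balance, $a$ is holomorphic on the unit disc, so the solution is meromorphic there. Thus $\exp(2\pi i\Xi)$ is the identity near every balance. By Lemma 2, the system passes the test, and the compatibility conditions hold at the non-principal balances as well.

However, for $\varepsilon=1$ and $h\ne0$ there is a solution $a=Cz^{-4/3}$ with $C\ne0$. Then
$$x=Cz^{-4/3}X(-3Cz^{-1/3})$$
has poles accumulating at $z=0$. So the system does not have the Painlevé property.
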